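# Tight 3-matroids and vf-safe delta-matroids: a short proof by multilinear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brijder and Hoogeboom proved that vf-safe delta-matroids are equivalent to tight 3-matroids. We give a short proof from the definitions. The two objects describe the same multilinear form over $\mathbb F_2$: the delta-matroid lists its coefficients, and the bases of the 3-matroid are its support. The only outside fact needed is that a multilinear form is freely specified by its values on basis vectors. We also derive the recursions and evaluations of the transition polynomial that motivated the equivalence.

## 1. Previous work and what is new

Bouchet introduced delta-matroids [2] and multimatroids [4]. He showed that delta-matroids are equivalent to 2-matroids [4], and even delta-matroids to tight 2-matroids [5]. Brijder and Hoogeboom [8, Theorem 17] proved that vf-safe delta-matroids are equivalent to tight 3-matroids. This is the structural theorem behind their treatment of interlace polynomials. Later papers quote it from [8] (for example [1, 9, 11, 12]), and I know of no other proof.

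The proof in [8] builds the 3-matroid from its 2-matroid restrictions, using several earlier theorems. **The contribution of this note is a shorter proof of the same theorem, with the same maps, that uses none of them.** The table compares the two arguments.

| Ingredient of the proof in [8] | In this note |
|---|---|
| Unique tight extension, by induction on transversals (Theorem 13) | A form is determined by its coefficients |
| Group relations for vertex flips [6] and invariance of distance [7] | Not needed as inputs |
| Two separate vertex-flip calculations (Theorem 14, Lemma 15) | The identity $v_3=v_1+v_2$ |
| Equivalence of 2-matroids and delta-matroids [4, 5] | Two short exchange arguments; 2-matroids do not appear |
| Characterization of tightness by bases [5, Theorem 4.2] | A form that vanishes on basis vectors is zero |

Several ideas come from earlier work. Regarding a three-element class as the nonzero vectors of $\mathbb F_2^2$ comes from Bouchet's isotropic systems [3]. Vertex flips are described by $2\times2$ matrices in [6]. The parity condition below, and the fact that flips relabel a class, both occur in [8]. Here the parity condition is the starting point, and it gives the bijection before any matroid axiom is imposed. The exchange arguments adapt standard ones for delta-matroids; compare [2] and [7, Section 4].

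Section 2 states the theorem and Section 3 contains the whole proof. Section 4 gives the polynomial consequences.

## 2. Definitions and statement

We omit braces around singletons.

### Delta-matroids

Let $V$ be a set of size $n$. A *set system* is a family $M$ of subsets of $V$. It is a *delta-matroid* if it is nonempty and satisfies *symmetric exchange*: for $A,B\in M$ and $u\in A\triangle B$, there is $v\in A\triangle B$, possibly equal to $u$, with $A\triangle\{u,v\}\in M$.

The *twist*, *loop complementation* and *dual pivot* at $v$ are
$$
M*v=\{A\triangle v:A\in M\},\qquad
M+v=M\triangle\{A\cup v:A\in M,\ v\notin A\},
$$
$$
M\mathbin{\bar*}v=((M+v)*v)+v .
$$
For $C\subseteq V$, we write $M*C$ and $M\mathbin{\bar*}C$ for the result of applying the operation at each element of $C$. Lemma 2 shows that the order is irrelevant. A delta-matroid is *vf-safe* if every sequence of twists and loop complementations turns it into a delta-matroid.

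### Multimatroids

Let a finite set $U$ be partitioned into $n$ *classes*. A *subtransversal* is a subset of $U$ with at most one element in each class. It is a *transversal* if it has size $n$, and a *near-transversal* if it has size $n-1$.

A *multimatroid* is a nonempty family of subtransversals, called *independent* sets, that is closed under taking subsets and satisfies two axioms.

**(M1)** All maximal independent subsets of a subtransversal $S$ have the same size, denoted $r(S)$.

**(M2)** If $I$ is independent and $x,y$ are distinct elements of a class disjoint from $I$, then $I\cup x$ or $I\cup y$ is independent.

Axiom (M1) says that each transversal carries a matroid.

Suppose that every class has at least two elements. By (M2), every independent set extends to an independent transversal. So the *bases* (maximal independent sets) are the independent transversals, and they determine the multimatroid. Such a multimatroid is *tight* if, for every near-transversal $S$, some $x$ in the missing class satisfies $r(S\cup x)=r(S)$. A *$k$-matroid* is a multimatroid whose classes all have size $k$.

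### The correspondence

Let $U$ have the classes $\{v_1,v_2,v_3\}$, for $v\in V$. This labelling amounts to the choice of a projection and a transversal triple in [8]. For $A\subseteq V$ and a transversal $X$, put
$$
\widehat A=\{v_2:v\in A\}\cup\{v_1:v\notin A\},\qquad X_i=\{v:v_i\in X\}.
$$
For a family $\mathcal B$ of transversals and a set system $M$, put
$$
\sigma(\mathcal B)=\{A\subseteq V:\widehat A\in\mathcal B\},\qquad
\mathcal B_M=\{X\text{ a transversal}:X_2\in M\mathbin{\bar*}X_3\}.
$$

**Theorem 1** (Brijder and Hoogeboom). *The map $M\mapsto\mathcal B_M$ is a bijection from the vf-safe delta-matroids on $V$ to the tight 3-matroids on $U$, described by their bases. Its inverse is $\sigma$.*

## 3. The proof

Call a family $\mathcal B$ of transversals *balanced* if every near-transversal lies in exactly $0$ or $2$ of its members.

Identify $v_1,v_2,v_3$ with the nonzero vectors of a copy $P_v$ of $\mathbb F_2^2$, so that $v_3=v_1+v_2$. A transversal is then a tuple in $\prod_v P_v$. Let
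$$f:\prod_v P_v\to\mathbb F_2$$
be the indicator function of $\mathcal B$. A function $P_v\to\mathbb F_2$ that vanishes at $0$ is linear exactly when its other three values sum to $0$. Hence **$\mathcal B$ is balanced if and only if $f$ is multilinear.**

Any two elements of a class form a basis of $P_v$. So we have the following fact.

**(L)** Choose two elements in each class. A multilinear form is determined by its values on the tuples of chosen elements, and these values can be prescribed freely.

**Lemma 2.** *The map $\sigma$ is a bijection from balanced families to set systems. Under it, the transpositions $(v_1\,v_2)$, $(v_2\,v_3)$, $(v_1\,v_3)$ of $U$ become $*v$, $+v$, $\mathbin{\bar*}v$, respectively. Its inverse is $M\mapsto\mathcal B_M$.*

*Proof.* Bijectivity is (L), with $v_1,v_2$ chosen in each class.

The transposition $(v_1\,v_2)$ sends $\widehat A$ to $\widehat{A\triangle v}$, so it gives $*v$. The transposition $g=(v_2\,v_3)$ fixes $\widehat A$ when $v\notin A$. When $v\in A$, linearity gives $f(g\widehat A)=f(\widehat A)+f(\widehat{A\setminus v})$. So $g$ gives $+v$. Hence $(v_1\,v_3)=(v_2\,v_3)(v_1\,v_2)(v_2\,v_3)$ gives $\mathbin{\bar*}v$.

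Finally, applying $(v_1\,v_3)$ for all $v\in X_3$ carries $X$ to $\widehat{X_2}$. Thus $X\in\mathcal B$ if and only if $X_2\in\sigma(\mathcal B)\mathbin{\bar*}X_3$. ∎

We now show that both sides of Theorem 1 are described by one exchange property.

**(E)** For all $X,Y\in\mathcal B$ and $y\in Y\setminus X$, there is $X'\in\mathcal B$ with $y\in X'\subseteq X\cup Y$ and $|X'\setminus X|\le2$.

**Lemma 3.** *Let $\mathcal B$ be nonempty and balanced. Then $\sigma(\mathcal B)$ is a vf-safe delta-matroid if and only if $\mathcal B$ satisfies (E).*

*Proof.* By Lemma 2, twists and loop complementations produce exactly the set systems $\sigma(g\mathcal B)$, where $g$ permutes each class. All of these are nonempty. For a pair $\widehat A,\widehat B$, condition (E) is symmetric exchange for $A,B$. So $\sigma(g\mathcal B)$ is a delta-matroid exactly when (E) holds for those pairs in $\mathcal B$ that $g$ carries to the form $\widehat A,\widehat B$. Every pair is of this kind for some $g$, since it uses at most two elements of each class. ∎

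**Lemma 4.** *A family $\mathcal B$ of transversals is the family of bases of a tight 3-matroid if and only if it is nonempty, is balanced and satisfies (E).*

*Proof.* Let $\mathcal B$ be the family of bases of a tight 3-matroid. It is nonempty.

*Balance.* A near-transversal that lies in a basis is independent. At least two of its three completions are bases by (M2), and at most two by tightness.

*Exchange.* Given $X,Y,y$ as in (E), let $T$ be $X$ with $y$ replacing the element of the same class. Extend $T\cap Y$ to a maximal independent subset $J$ of $T$. Since $T\setminus y$ is independent, (M1) gives $|J|\ge n-1$. If $J=T$, take $X'=T$. Otherwise $T$ is dependent and $J=T\setminus z$ for some $z\notin Y$. Let $z'$ be the element of $Y$ in the class of $z$. By (M2), $X'=J\cup z'$ is a basis, and it satisfies (E).

Conversely, let $\mathcal B$ be nonempty and balanced, and satisfy (E). Call the subsets of its members independent.

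*Axiom (M2).* Suppose that $I\subseteq X\in\mathcal B$ and that $I$ misses the class $\omega$. Two of the three elements of $\omega$ complete $X\setminus\omega$ to a member of $\mathcal B$. Every pair in $\omega$ contains one of them.

*Axiom (M1).* Let $I$ be a maximal independent subset of a subtransversal $S$, say $I\subseteq Y\in\mathcal B$. Choose $X\in\mathcal B$ to maximize $|X\cap S|$ and, subject to that, $|X\cap Y|$.

Suppose that there is $y\in I\setminus X$, and take $X'$ from (E). Passing from $X$ to $X'$ gains an element of $S$ in the class of $y$, and changes at most one other class. So $|X'\cap S|\ge|X\cap S|$. Also $|X'\cap Y|>|X\cap Y|$, which contradicts the choice of $X$.

Hence $I\subseteq X\cap S$, and equality holds by maximality of $I$. Thus $|I|=\max_{W\in\mathcal B}|W\cap S|$, which depends only on $S$.

*Tightness.* Let $S$ be a near-transversal missing the class $\omega$, and let $I$ be a maximal independent subset of $S$. Form $S'$ from $S$ by replacing each $s\in S\setminus I$ with another element $s'$ of its class. By balance, some $x\in\omega$ has $f(S'\cup x)=0$.

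Substitute the elements of $I\cup x$ into $f$. This leaves a multilinear form $h$ with one argument for each $s\in S\setminus I$. Evaluate $h$ on the tuples chosen from the pairs $\{s,s'\}$. It vanishes on the tuple consisting of all the $s'$, by the choice of $x$. It vanishes on any tuple containing some $s$, because $I\cup s$ is dependent.

By (L), $h=0$. That is, $I\cup x$ is dependent. So $I$ is a maximal independent subset of $S\cup x$, and $r(S\cup x)=r(S)$. ∎

**Proof of Theorem 1.** By Lemmas 3 and 4, the bijection of Lemma 2 matches the families of bases of tight 3-matroids with the vf-safe delta-matroids. ∎

## 4. The polynomial consequences

The results of this section are also due to Brijder and Hoogeboom [8], whose evaluations follow Jaeger [10]. They are not needed for Theorem 1. We include them to show that the applications need no further machinery.

For a multimatroid $Z$ with arbitrary class sizes, put $\nu(S)=|S|-r(S)$. Give each $u\in U$ a weight $w_u$, and write $w_S=\prod_{u\in S}w_u$. The *transition polynomial* is
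$$
Q(Z)=\sum_{X\text{ a transversal}}w_X\,t^{\nu(X)}.
$$
The *minor* $Z|u$ is obtained by removing the class of $u$ and using the rank function $S\mapsto r(S\cup u)-r(u)$.

**Proposition 5** ([8, Theorems 6–9]). *Let $\omega$ be a class of $Z$.*

1. *We have $Q(Z)=\sum_{u\in\omega}w_u\,t^{\nu(u)}Q(Z|u)$. At most one $u\in\omega$ has $\nu(u)=1$. If one does, the minors $Z|x$ for $x\in\omega$ all coincide.*
2. *If $Z$ is tight and $|\omega|=k$, then the value of $Q(Z)$ at $t=1-k$ is unchanged by adding a constant to all weights in $\omega$. In particular, $\sum_X(1-k)^{\nu(X)}=0$.*
3. *If $Z$ is a tight $k$-matroid and $T$ is a transversal, then*
$$
\sum_{X\cap T=\varnothing}(1-k)^{\nu(X)}=(-1)^n(1-k)^{\nu(T)}.
$$

*Proof.* (1) Group the transversals by their element $u\in\omega$, and use $\nu(S\cup u)=\nu(u)+\nu_{Z|u}(S)$. If $\nu(u)=1$, then by (M2) every other element of $\omega$ can be added to every independent set that misses $\omega$. So $u$ is unique, and $r(S\cup x)-r(x)=r(S)$ for every $x\in\omega$.

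(2) Let $S$ be a near-transversal missing $\omega$. By tightness, some $x\in\omega$ has $\nu(S\cup x)=\nu(S)+1$. By (M2), applied to a maximal independent subset of $S$, the other $k-1$ completions have nullity $\nu(S)$. Hence
$$
\sum_{x\in\omega}t^{\nu(S\cup x)}=(t+k-1)\,t^{\nu(S)}.
$$
Adding $c$ to the weights in $\omega$ therefore adds $c\,(t+k-1)\sum_S w_St^{\nu(S)}$ to $Q(Z)$. This vanishes at $t=1-k$. For the last assertion, start with all weights $1$ and take $c=-1$.

(3) Put weight $0$ on $T$ and weight $1$ elsewhere. Subtract $1$ in every class, using (2). Only the term of $T$ survives. ∎

For a nonempty set system $M$, let $d(M)$ be the least size of a member. Operations on set systems are read from left to right. The transition polynomial of $M$ is
$$
Q(M)=\sum_{(A,B,C)}a_A\,b_B\,c_C\;t^{d(M*B\mathbin{\bar*}C)}.
$$
Here $(A,B,C)$ runs over the ordered partitions of $V$ into three possibly empty parts, and $a_A,b_B,c_C$ are products of weights as above.

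Let $M\setminus v$ be the set system $\{A\in M:v\notin A\}$ on $V\setminus v$. For a fixed $v$, write
$$
M^1=M\setminus v,\qquad M^2=(M*v)\setminus v,\qquad M^3=(M\mathbin{\bar*}v)\setminus v .
$$

**Proposition 6** ([8, Lemmas 18 and 19, Theorem 26]). *Let $M$ be a vf-safe delta-matroid, and let $Z$ be its tight 3-matroid.*

1. *Every transversal $X$ satisfies $\nu(X)=d(M*X_2\mathbin{\bar*}X_3)$. Hence $Q(M)=Q(Z)$ when $v_1,v_2,v_3$ have weights $a_v,b_v,c_v$.*
2. *The system $M^i$ is nonempty if and only if $\nu(v_i)=0$. In that case it is the vf-safe delta-matroid corresponding to $Z|v_i$.*

*Proof.* (1) Apply $(v_1\,v_2)$ for $v\in X_2$ and $(v_1\,v_3)$ for $v\in X_3$. By Lemma 2, this reduces the claim to the case $X=\widehat\varnothing$. Each $A\in M$ then gives an independent subset $\widehat A\cap X$ of size $n-|A|$. Conversely, (M2) extends each independent subset of $X$ to a basis of the form $\widehat A$. So $r(X)=n-d(M)$.

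(2) The family $\mathcal B^i=\{X\setminus v_i:v_i\in X\in\mathcal B_M\}$ inherits balance and (E), and $\sigma(\mathcal B^i)=M^i$ by Lemma 2. It is nonempty exactly when $\nu(v_i)=0$, and then it is the family of bases of $Z|v_i$. Now apply Lemmas 2 and 3. ∎

**Corollary 7** ([8, Theorem 28 and Theorem 38(2), (3)]). *Let $M$ be a vf-safe delta-matroid and $v\in V$. If $M^1,M^2,M^3$ are all nonempty, then*
$$
Q(M)=a_vQ(M^1)+b_vQ(M^2)+c_vQ(M^3).
$$
*Otherwise exactly one of them, $M^i$, is empty. The other two satisfy $M^j=M^l$, and*
$$
Q(M)=(t\,w_{v_i}+w_{v_j}+w_{v_l})\,Q(M^j),
$$
*where $(w_{v_1},w_{v_2},w_{v_3})=(a_v,b_v,c_v)$. Moreover, $Q(M)$ vanishes at $t=-2$ when all weights are $1$, and the interlace polynomial $q_1(M)(t)=\sum_{A\subseteq V}t^{d(M*A)}$ satisfies*
$$
q_1(M)(-2)=(-1)^n(-2)^{d(M\mathbin{\bar*}V)}.
$$

*Proof.* Translate Proposition 5 by means of Proposition 6, with $k=3$ and $T=\{u_3:u\in V\}$. ∎

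The remaining part of [8, Theorem 38] states that $q_1(M)(-1)=0$ when $n>0$ and all members of $M$ have sizes of the same parity. It follows from $d(M*A)\equiv d(M)+|A|\pmod 2$.

## References

1. J. E. Bonin, C. Chun and S. D. Noble, *The excluded 3-minors for vf-safe delta-matroids*, arXiv:1807.01376.
2. A. Bouchet, *Greedy algorithm and symmetric matroids*, Math. Programming 38 (1987), 147–159.
3. A. Bouchet, *Isotropic systems*, European J. Combin. 8 (1987), 231–244.
4. A. Bouchet, *Multimatroids I. Coverings by independent sets*, SIAM J. Discrete Math. 10 (1997), 626–646.
5. A. Bouchet, *Multimatroids III. Tightness and fundamental graphs*, European J. Combin. 22 (2001), 657–677.
6. R. Brijder and H. J. Hoogeboom, *The group structure of pivot and loop complementation on graphs and set systems*, European J. Combin. 32 (2011), 1353–1367; arXiv:0909.4004.
7. R. Brijder and H. J. Hoogeboom, *Nullity and loop complementation for delta-matroids*, SIAM J. Discrete Math. 27 (2013), 492–506; arXiv:1010.4497.
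8. R. Brijder and H. J. Hoogeboom, *Interlace polynomials for multimatroids and delta-matroids*, European J. Combin. 40 (2014), 142–167; arXiv:1010.4678.
9. C. Chun, D. Chun and S. D. Noble, *Inductive tools for connected delta-matroids and multimatroids*, arXiv:1702.07179.
10. F. Jaeger, *On transition polynomials of 4-regular graphs*, in Cycles and Rays, Kluwer, 1990, 123–150.
11. Z. Li, X. Jin and Q. Yan, *A Fano framework for binary delta-matroids*, arXiv:2609.08588.
12. I. Moffatt, S. Noble and M. Thompson, *Tensor products of multimatroids and a Brylawski-type formula for the transition polynomial*, arXiv:2309.00493.
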